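\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\mA}{\mathcal{A}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\vu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\vw}{\boldsymbol{w}}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\vk}{\boldsymbol{k}}
\newcommand{\vn}{\boldsymbol{n}}
\newcommand{\ve}{\boldsymbol{e}}
\newcommand{\vF}{\boldsymbol{F}}
\newcommand{\vphi}{\boldsymbol{\phi}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Hd}{H_{\rm div}}
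\newcommand{\du}{\,\mathrm{d}}
\newcommand{\gb}{\kappa_{\rm ub}}
\newcommand{\myremarkend}{\hfill$\clubsuit$}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Order-Optimal Preconditioning of the Serre-Green-Naghdi Constraint by Constant Coefficient Solves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Time integration of the Serre-Green-Naghdi (SGN) equations requires the repeated inversion of a variable coefficient operator. Feng, Shirokoff and Choi preconditioned it with a constant coefficient operator, and proved a conditioning bound that is cubic in the ratio $r$ of the largest to the smallest water depth. We show that two constant coefficient solves, combined with local averages on three length scales, reduce the dependence from cubic to linear. The conditioning number is $O(r(1+s^2))$, where $s$ is the largest bottom slope, and the depth need only be measurable. This order is optimal: for periodic preconditioners assembled from $m\ge2$ successive constant coefficient solves, pointwise scalings and arbitrary coarse corrections, the best worst-case conditioning number has order $1+r(1+s^2)/m^2$.

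We also find the sharp bound for the original class of preconditioners in closed form. Finally, when the depth is Lipschitz, $1+\lceil\log_2 r\rceil$ independent constant coefficient solves give a small explicit bound that does not depend on $r$.
\end{abstract}

\section{Introduction}\label{Sec:Intro}

The Serre-Green-Naghdi equations \cite{Serre,GN} describe long water waves of large amplitude. Their unknowns are the water depth $\eta$ and the depth-averaged velocity $\vu$, over a prescribed bottom $z=-h(\vx)$. They can be written as evolution equations for $\eta$ and a momentum variable $\boldsymbol U$, coupled to the constraint $\mG\vu=\boldsymbol U$, where
\begin{equation}\label{Def:G}
\mG\vu=\eta\vu-\nabla\big(\tfrac13\eta^3\,\nabla\cdot\vu+\tfrac12\eta^2\,\nabla h\cdot\vu\big)
+\big(\tfrac12\eta^2\,\nabla\cdot\vu+\eta\,\nabla h\cdot\vu\big)\nabla h .
\end{equation}
The operator $\mG$ changes at every time step. It is therefore attractive to invert it using only constant coefficient solves, which can be done by the FFT or by a stored factorization. This paper determines how many such solves are needed, in terms of
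\begin{equation}\label{Def:Params}
r=\frac{\eta_{\max}}{\eta_{\min}},\qquad s=|\nabla h|_{\max},\qquad
\Lambda=\frac{1}{\eta_{\min}}\max_{\vx}\,\eta\big(1+\tfrac14|\nabla h|^2\big).
\end{equation}
Maxima and minima are essential ones, and $r\le\Lambda\le r(1+s^2/4)$. The contrast $r$ is large whenever a computation covers both deep water and a coast.

\subsection{Prior Work on the SGN Constraint and Related Preconditioners}

The constraint has been treated by multigrid \cite{Popinet} and by Fourier-based Krylov methods \cite{DK,GK}. It has also been simplified or removed by changing the model \cite{LM,FG}. The closest work to ours is that of Feng, Shirokoff and Choi \cite{FSC}. They assume that $\eta,\nabla h\in L^\infty$ and $\eta_{\min}>0$, and precondition $\mG$ by $\sigma I-\alpha\nabla(\nabla\cdot)$ with explicit constants $\sigma,\alpha$. Their main result \cite[Theorem 4.1]{FSC} bounds the conditioning number by $r^3$ for a flat bottom, and otherwise by
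\begin{equation}\label{Eq:FSC}
\gb=\max\Big\{\frac{1}{\eta_{\min}}\max_{\vx}\,\eta\big(1+\tfrac{4+\sqrt{13}}{6}|\nabla h|^2\big),\ \ \frac{4+\sqrt{13}}{4-\sqrt{13}}\,r^3\Big\}.
\end{equation}
The coefficient of $r^3$ is about $19.3$. They also prove that $\gb$ is within this factor of the best bound that a pointwise matrix inequality can provide. We know of no later improvement of \eqref{Eq:FSC}.

More is known for scalar diffusion. The spectrum under Laplacian preconditioning is governed by the range of the coefficient \cite{NTH,GNS}. Accelerated FFT schemes for composites take a number of iterations proportional to the square root of the contrast \cite{EM,MSM}, and a diagonal scaling helps when the coefficient is smooth \cite{Jacobi}. Weighted $H(\mathrm{div})$ problems of high contrast have been approached by variable coefficient multilevel methods \cite{Kraus}.

We borrow several ideas. Placing an operator with reciprocal coefficients between two constant coefficient inverses is the idea of the reciprocal preconditioner \cite{DKOT}; compare the BFBt preconditioner \cite{Elman}. Our averaging operator is a three-level version of the pull-push algorithm of computer graphics \cite{Lumigraph}. The estimate that we prove for it is related to Shvartsman's linear decomposition of the sum of a Sobolev space and a weighted $L^p$ space \cite{Shvartsman}, which concerns exponents $p$ above the dimension. Our lower bound uses laminates, a standard tool in the theory of composites \cite{Milton}. Blending inverses with frozen coefficients appears in \cite{NgPan}, and we analyze such a blend by the additive Schwarz argument \cite{TW}.

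\subsection{Contribution and Organization of the Paper}

We prove the following.
\begin{enumerate}
\item Under the assumptions of \cite{FSC} on $\eta$ and $h$, an explicit preconditioner with two constant coefficient solves has conditioning number at most $C\Lambda$ (Theorem~\ref{Thm:Main}). Up to a constant, this removes the second entry of the maximum in \eqref{Eq:FSC}.
\item No operator $\sigma I-\alpha\nabla(\nabla\cdot)$ does better than $r^3$, for any data. We give the sharp bound for this class in terms of $r$ and $s$ (Theorem~\ref{Thm:Const}).
\item The order $\Lambda$ is optimal. With $m\ge2$ successive solves, the best worst-case conditioning number has order $1+\Lambda/m^2$ (Theorem~\ref{Thm:Lower}).
\item For Lipschitz $\eta$, a sum of $1+\lceil\log_2r\rceil$ independent solves has conditioning number at most $4(1+3|\nabla\eta|_{\max}+2s)^2$ (Theorem~\ref{Thm:Lip}).
\end{enumerate}
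Notation is fixed in \S\ref{Sec:Background}. The main preconditioner is introduced in \S\ref{Sec:Main}, optimality is discussed in \S\ref{Sec:Opt}, and \S\ref{Sec:Lip} treats Lipschitz depths. All proofs are in the appendices.

\section{Background for the Constraint Operator}\label{Sec:Background}

\subsection{Operators and Bilinear Forms}

Let $\Omega$ be a rectangular torus $\mathbb T^2$ or a bounded connected Lipschitz domain in $\mathbb R^2$. (Remark~\ref{Rmk:Unbounded} covers unbounded domains.) The space $\Hd$ consists of the fields $\vu\in L^2(\Omega)^2$ with $\nabla\cdot\vu\in L^2(\Omega)$ and zero normal trace on $\partial\Omega$. We always assume that
\begin{equation}\label{Eq:Hyp}
\eta,\ \nabla h\in L^\infty(\Omega),\qquad \eta_{\min}>0 .
\end{equation}
Write $J\vu=(\vu,\nabla\cdot\vu)$. The operator $\mG:\Hd\to\Hd'$ is defined by the form
\[
B[\vu,\vv]=\int_\Omega J\vu\cdot\M\,J\vv\du\vx,\qquad
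\M=\eta\begin{pmatrix}I+\nabla h\,\nabla h^T&\frac12\eta\nabla h\\[2pt] \frac12\eta\nabla h^T&\frac13\eta^2\end{pmatrix}.
\]
Completing a square, the integrand of $B[\vu,\vu]$ is
\begin{equation}\label{Eq:W}
W=\eta|\vu|^2+\eta\big(\nabla h\cdot\vu+\tfrac12\eta\,\nabla\cdot\vu\big)^2+\tfrac1{12}\eta^3(\nabla\cdot\vu)^2 ,
\end{equation}
so $\mG$ is invertible. For $\sigma,\alpha>0$, the operator $\mA_{\sigma,\alpha}=\sigma I-\alpha\nabla(\nabla\cdot)$ and its form $A$ are defined in the same way, with $\diag(\sigma,\sigma,\alpha)$ in place of $\M$.

Dividing $\vx$, $\eta$ and $h$ by a common constant multiplies $B$ by a constant and leaves \eqref{Def:Params} unchanged. \emph{From now on, lengths are measured in units of $\eta_{\min}$, so that $1\le\eta\le r$.}

\subsection{Conditioning Numbers and Chebyshev Polynomials}

By a \emph{preconditioner} we mean a bounded, symmetric, positive operator $\mP:\Hd'\to\Hd$, viewed as an approximation of $\mG^{-1}$. The product $\mP\mG$ is self-adjoint for the inner product $B$. Its spectrum lies in $[\mu_-,\mu_+]$ exactly when
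\begin{equation}\label{Eq:Equiv}
\mu_-\langle\vF,\mG^{-1}\vF\rangle\le\langle\vF,\mP\vF\rangle\le\mu_+\langle\vF,\mG^{-1}\vF\rangle\qquad\text{for all }\vF\in\Hd'.
\end{equation}
The conditioning number $\kappa(\mP\mG)$ is the least such ratio $\mu_+/\mu_-$ with $\mu_->0$. For $\mP=\mA_{\sigma,\alpha}^{-1}$ it is the quantity bounded in \cite{FSC}. Preconditioned conjugate gradient (PCG) reduces the error by a fixed factor in $O(\sqrt\kappa)$ iterations.

We will use the extremal property of Chebyshev polynomials \cite[\S6.11]{Saad}. For $K>1$, the minimum over real polynomials $R$ of degree at most $n$ with $R(0)=1$ is
\begin{equation}\label{Eq:Cheb}
\min_R\ \max_{1\le x\le K}|R(x)|=\frac1{\cosh(2n\tau)},\qquad\text{where }\tanh\tau=K^{-1/2}.
\end{equation}

\section{A Preconditioner with Linear Dependence on the Contrast}\label{Sec:Main}

We first define an averaging operator $T$. Let $D=\mathbb T^2$ in the periodic case and $D=\mathbb R^2$ otherwise. Functions on $\mathbb T^2$ are identified with periodic functions on $\mathbb R^2$. Set
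\[
\varphi(\vx)=\cos^2(\tfrac\pi2x_1)\cos^2(\tfrac\pi2x_2)\ \text{ on }[-1,1]^2,\qquad \varphi=0\ \text{ elsewhere},
\]
so that $\int\varphi=1$. Let $H_j$ be convolution with $\ell_j^{-2}\varphi(\cdot/\ell_j)$, where
\begin{equation}\label{Def:Scales}
\ell_0=1,\qquad \ell_1=r^{1/5},\qquad \ell_2=r^{1/2},\qquad\text{and put}\quad t_j=r^{1/2}\ell_j .
\end{equation}
Let $b=\eta^{-3}$, extended by zero outside $\Omega$. For $j=0,1,2$ define the weighted means
\[
b_j=H_j\cdots H_0\,b,\qquad S_jf=\frac{H_j\cdots H_0(bf)}{b_j}\qquad(S_jf=0\text{ where }b_j=0).
\]
For $j=0,1$, let $\chi_j$ be the indicator function of the set $\{b_j\ge t_j^{-3}\}$. Then
\begin{equation}\label{Def:T}
Tf=H_0\Big[\chi_0\,S_0f+(1-\chi_0)\,H_1\big[\chi_1\,S_1f+(1-\chi_1)\,H_2S_2f\big]\Big].
\end{equation}
Thus $T$ averages over short distances in shallow water and over long distances in deep water, and it gives the most weight to shallow points. The formula defines $Tf$ for bounded $f$. By Lemma~\ref{Lem:T}, $T$ extends to a bounded map $L^2(\Omega)\to H^1(\Omega)$.

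Next, let $\mA=\mA_{\sigma,\alpha}$ with $\sigma=r$ and $\alpha=r^3/3$. This is the operator that \cite{FSC} uses for a flat bottom. Let $\mN:\Hd\to\Hd'$ be the symmetric operator with quadratic form
\begin{equation}\label{Def:N}
N[\vw,\vw]=\int_\Omega\Big[\frac1\eta\,|\sigma\vw-\nabla Tf|^2+\frac{12}{\eta^3}\,(f-Tf)^2\Big]\du\vx,\qquad f=\alpha\,\nabla\cdot\vw .
\end{equation}
The preconditioner is
\begin{equation}\label{Def:P}
\mP^\star=\mA^{-1}\mN\mA^{-1}.
\end{equation}
Applying it takes two solves with $\mA$, and one application each of $T$ and its adjoint, which together amount to twelve convolutions. It does not depend on $h$.

\begin{theorem}\label{Thm:Main}
Assume \eqref{Eq:Hyp}. The spectrum of $\mP^\star\mG$ lies in $[1,C\Lambda]$. In particular,
\[
\kappa(\mP^\star\mG)\le C\Lambda\le C\,r\,(1+\tfrac14s^2).
\]
On a torus, $C$ is an absolute constant. On a domain, $C$ depends only on $\Omega$ and is unchanged when $\Omega$ is dilated.
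\end{theorem}

Appendix~\ref{App:Main} contains the proof. For bounded slopes, the theorem lowers the guaranteed number of PCG iterations from $O(r^{3/2})$ to $O(r^{1/2})$.

The bound \eqref{Eq:FSC} passes automatically to conforming subspaces. For a product such as \eqref{Def:P}, mesh independence needs an argument, which is also given in Appendix~\ref{App:Main}.

\begin{proposition}\label{Prop:RT}
Let $\Omega$ have a shape regular triangulation with elements of diameter at most $\eta_{\min}$, and let $\eta$ be constant on each element. Let $\mathbf A,\mathbf N,\mathbf G$ be the matrices of $A,N,B$ on the lowest order Raviart-Thomas subspace of $\Hd$. Then the eigenvalues of $\mathbf A^{-1}\mathbf N\mathbf A^{-1}\mathbf G$ lie in $[1,C\Lambda]$, where $C$ depends only on $\Omega$ and the shape regularity.
\end{proposition}

\begin{remark}[Origin of the formula]
The first solve writes a right-hand side as $\sigma\vw-\nabla f$. This equals $(\sigma\vw-\nabla Tf)-\nabla(f-Tf)$, and \eqref{Def:N} is a complementary energy of the second splitting. The lower bound $1$ on the spectrum therefore holds for any bounded $T:L^2\to H^1$. The choice \eqref{Def:T} is needed only for the upper bound. \myremarkend
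\end{remark}

\section{Optimality of the Conditioning Bounds}\label{Sec:Opt}

\subsection{The Sharp Bound for a Constant Coefficient Preconditioner}

We first settle what can be achieved within the class used in \cite{FSC}. Introduce the quadratics
\begin{align*}
Q_1(\gamma)&=4(1+s^2)(\gamma-r)(\gamma-r^3)-3s^2(\gamma+r^2)^2,\\
Q_2(\gamma)&=\big(\gamma-r(1+s^2)\big)(\gamma-4r^3)-3r^4s^2 .
\end{align*}
\begin{itemize}
\item If $1+s^2\le4r$, let $\gamma_*$ be the largest root of $Q_1$, and set
\[
\sigma_*=\frac{\gamma_*\,r(1+r)(1+s^2)}{\gamma_*+r^2},\qquad \alpha_*=\frac{\gamma_*\,r^2(1+r)}{3(\gamma_*+r^2)} .
\]
\item If $1+s^2>4r$, let $\gamma_*$ be the largest root of $Q_2$, and set $\sigma_*=\gamma_*$ and $\alpha_*=\gamma_*/12$.
\end{itemize}

\begin{theorem}\label{Thm:Const}
Assume \eqref{Eq:Hyp}.
\begin{enumerate}
\item[(a)] The spectrum of $\mA_{\sigma,\alpha}^{-1}\mG$ lies in $[\mu_-,\mu_+]$ if and only if
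\[
\mu_-\diag(\sigma,\sigma,\alpha)\preceq\M(\vx)\preceq\mu_+\diag(\sigma,\sigma,\alpha)\quad\text{for almost every }\vx.
\]
In particular, $\kappa(\mA_{\sigma,\alpha}^{-1}\mG)\ge r^3$ for all $\sigma,\alpha>0$.
\item[(b)] The spectrum of $\mA_{\sigma_*,\alpha_*}^{-1}\mG$ lies in $[1/\gamma_*,1]$. If $1+s^2\le4r$, then $\gamma_*\le4r^3+3r^2$.
\item[(c)] If the sets $\{\eta=1,\,|\nabla h|=s\}$ and $\{\eta=r,\,|\nabla h|=s\}$ have positive measure, then $\kappa(\mA_{\sigma,\alpha}^{-1}\mG)\ge\gamma_*$ for all $\sigma,\alpha>0$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{App:Const}. By (a), the optimization problem in \cite[Appendix B]{FSC} computes the true optimal conditioning number of this class. Part (a) also shows that the gain in Theorem~\ref{Thm:Main} is a gain in the actual conditioning number, for all data with $r^3>C\Lambda$.

By (b) and (c), $\gamma_*$ is the best bound for this class in terms of $r$ and $s$. It is at most $7r^3$ for all slopes $s\le\sqrt3$, and it tends to $r^3$ as $s\to0$. In comparison, \eqref{Eq:FSC} exceeds $19r^3$ for every $s>0$.

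\subsection{A Lower Bound for Several Constant Coefficient Solves}

It is natural to ask whether a better combination of solves could remove $\Lambda$ as well. We make the question precise on the torus.

\begin{definition}\label{Def:Degree}
A \emph{solve} is a matrix-valued Fourier multiplier on $L^2(\mathbb T^2)$ whose symbol is $c(\vk/|\vk|)+o(1)$ as $|\vk|\to\infty$, for some continuous even function $c$. A \emph{scaling} is multiplication by $\Phi(\vx,\eta(\vx),\nabla h(\vx))$, for some continuous matrix-valued function $\Phi$. A preconditioner has \emph{degree at most $m$} if, as an operator on $L^2$, it is a compact operator plus a finite sum of products
\[
\Phi_0\,\mathcal C_1\,\Phi_1\cdots\mathcal C_n\,\Phi_n,\qquad n\le m,
\]
of scalings $\Phi_i$ and solves $\mathcal C_i$, with matrices of any compatible sizes.
\end{definition}

Every ingredient may be chosen with full knowledge of $\eta$ and $h$. Only successive solves are counted. Solves done in parallel are free, and so are all compact terms, such as coarse corrections, deflation and smoothing. Examples of solves are $\mA_{\sigma,\alpha}^{-1}$, $J\mA_{\sigma,\alpha}^{-1}J^*$ and the Helmholtz projections. The preconditioner $\mP^\star$ has degree at most $2$.

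\begin{theorem}\label{Thm:Lower}
Let $\Omega=\mathbb T^2$.
\begin{enumerate}
\item[(a)] Let $r\ge1$ and $s\ge0$, with $\Lambda=r(1+s^2/4)>1$. There are data $(\eta,h)$ with these values of $r,s,\Lambda$ such that, for every $m$, every preconditioner of degree at most $m$ satisfies
\[
\kappa(\mP\mG)\ge\coth^2\big((m+2)\tau\big)\ge\frac{\Lambda}{(m+2)^2},\qquad\text{where }\tanh\tau=\Lambda^{-1/2}.
\]
\item[(b)] For all data satisfying \eqref{Eq:Hyp} and all $m\ge2$, some preconditioner of degree at most $m$ satisfies $\kappa(\mP\mG)\le1+C\Lambda/m^2$, with $C$ absolute.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{App:Lower}. It follows that, in this class, the number of successive solves needed to invert $\mG$ to a fixed accuracy has worst-case order exactly $\sqrt\Lambda$ as $\Lambda\to\infty$.

\section{A Contrast Independent Preconditioner for Lipschitz Depths}\label{Sec:Lip}

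The depth in Theorem~\ref{Thm:Lower}(a) jumps between its two extreme values. When the depth has bounded slope instead, the contrast can be eliminated. For $j=0,\dots,\lceil\log_2r\rceil$, set
\begin{equation}\label{Def:rho}
\rho_j=\cos\big(\tfrac\pi2(\log_2\eta-j)\big)\ \text{ where }|\log_2\eta-j|\le1,\qquad\rho_j=0\ \text{ elsewhere}.
\end{equation}
With $\delta=\frac32|\nabla\eta|_{\max}+s$, define
\[
\mP^{\rm Lip}=\sum_j\psi_j\,\mA_j^{-1}\,\psi_j,\qquad \psi_j=\frac{2^j\rho_j}{\eta},\qquad
\mA_j=(1+\delta^2)\,2^jI-\tfrac13\,8^j\,\nabla(\nabla\cdot).
\]

\begin{theorem}\label{Thm:Lip}
Assume \eqref{Eq:Hyp} and $\nabla\eta\in L^\infty(\Omega)$. Then
\[
\kappa(\mP^{\rm Lip}\mG)\le4\big(\delta+\sqrt{1+\delta^2}\,\big)^2\le4\big(1+3|\nabla\eta|_{\max}+2s\big)^2 .
\]
\end{theorem}

For example, let $r=1000$, and let $|\nabla\eta|$ and $|\nabla h|$ be at most $0.1$. Then eleven independent solves give $\kappa\le6.6$. Every single operator $\mA_{\sigma,\alpha}$ has $\kappa\ge10^9$ for the same data, by Theorem~\ref{Thm:Const}(a).

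The two constructions can be combined to handle a discontinuous depth, such as a bore on a beach. Only the contrast relative to a Lipschitz profile then matters.

\begin{corollary}\label{Cor:Local}
Assume \eqref{Eq:Hyp}, and suppose that $\eta\le\bar\eta\le\lambda\eta$ for some $\bar\eta\in W^{1,\infty}(\Omega)$. There is a preconditioner using $O(1+\log r)$ constant coefficient solves and convolutions with $\kappa\le C\lambda$, where $C$ depends only on $\Omega$, $s$ and $|\nabla\bar\eta|_{\max}$.
\end{corollary}

Both statements are proved in Appendix~\ref{App:Lip}.

\section{Discussion and Conclusions}

The cubic growth in \eqref{Eq:FSC} cannot be avoided by tuning $\sigma$ and $\alpha$, but it is not intrinsic to constant coefficient solvers. For measurable depths, the optimal growth with a bounded number of solves is linear. For Lipschitz depths, logarithmically many solves remove the growth altogether.

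Some questions remain. We have not computed or optimized the constant in Theorem~\ref{Thm:Main}, and we report no numerical experiments. At moderate contrast, the explicit bounds of Theorems~\ref{Thm:Const} and~\ref{Thm:Lip} may well be smaller. Our discrete analysis of $\mP^\star$ covers Raviart-Thomas elements but not Fourier collocation, and \S\ref{Sec:Lip} concerns the continuous operators. Finally, Theorem~\ref{Thm:Lower} applies to the class in Definition~\ref{Def:Degree}. It does not restrict methods, such as algebraic multigrid, that adapt to the coefficients on an unbounded number of scales.

\appendix

\section{Proof of Theorem~\ref{Thm:Main} and Proposition~\ref{Prop:RT}}\label{App:Main}

For a weight $\omega\ge0$ write $\|g\|_\omega^2=\int_D\omega|g|^2$. The unweighted $L^2$ norm is $\|\cdot\|$. Let $a=\eta^{-1}$, extended by zero outside $\Omega$, and let $a_j=H_j\cdots H_0\,a$. The key estimate concerns the seminorm
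\[
\mE(f)=\|\nabla Tf\|_a+\|f-Tf\|_b .
\]

\begin{lemma}\label{Lem:T}
For all $q\in L^2(\Omega)$ and $p\in H^1(\Omega)$,
\[
\text{\rm(i)}\quad\mE(q)\le C\sqrt r\,\|q\|_b,\qquad\qquad
\text{\rm(ii)}\quad\mE(p)\le C\,\|\nabla p\|_{L^2(\Omega)},
\]
with $C$ as described in Theorem~\ref{Thm:Main}.
\end{lemma}

\begin{proof}
We may assume that $q$ and $p$ are bounded. Indeed, (i) then extends $T$ continuously to a map $L^2\to H^1$, and both estimates follow in general by density. Put $\chi_2=1$ and
\[
U_0=H_0,\qquad U_{j+1}=U_j(1-\chi_j)H_{j+1},\qquad\text{so that}\qquad T=\sum_{j=0}^2U_j\,\chi_jS_j .
\]

\emph{Step 1: bounds for $U_j$.} For every unit vector $\vn$, a direct calculation gives $\int(\vn\cdot\nabla\varphi)^2/\varphi=\pi^2$. By Cauchy-Schwarz, $|H_jg|^2\le H_j(g^2)$ and $|\nabla H_jg|^2\le\pi^2\ell_j^{-2}H_j(g^2)$. Since $\varphi$ is even,
\begin{equation}\label{Eq:H}
\|H_jg\|_\omega\le\|g\|_{H_j\omega},\qquad\|\nabla H_jg\|_\omega\le\pi\ell_j^{-1}\|g\|_{H_j\omega}.
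\end{equation}
We also have
\begin{equation}\label{Eq:ab}
a_j\le b_j^{1/3}\le1,\qquad\chi_j\,a_j\le t_j^2\,b_j .
\end{equation}
The first bound is Jensen's inequality. For $j=0,1$, the second follows from the first and the definition of $\chi_j$. For $j=2$, it follows from $a\le r^2b$ and $t_2=r$. We claim that
\begin{equation}\label{Eq:U}
\|U_jg\|_b\le\|g\|_{b_j},\qquad
\|\nabla U_jg\|_a\le\pi\ell_j^{-1}\|g\|_{a_j}+2\pi\sqrt r\,\|g\|_{b_j}.
\end{equation}
The first inequality comes from iterating \eqref{Eq:H}. Gradients commute with convolutions, so the same iteration gives $\|\nabla H_0\cdots H_i\,g\|_a\le\pi\ell_i^{-1}\|g\|_{a_i}$. Now expand
\[
U_1=H_0H_1-H_0\chi_0H_1,\qquad U_2=H_0H_1H_2-H_0H_1\chi_1H_2-H_0\chi_0H_1(1-\chi_1)H_2 .
\]
Each subtracted term in $U_jg$ has the form $H_0\cdots H_i(\chi_ig')$, with $\|g'\|_{b_i}\le\|g\|_{b_j}$. By \eqref{Eq:ab}, the $\|\cdot\|_a$ norm of its gradient is at most $\pi(t_i/\ell_i)\|g'\|_{b_i}\le\pi\sqrt r\|g\|_{b_j}$. This proves \eqref{Eq:U}.

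\emph{Step 2: proof of (i).} By Cauchy-Schwarz, $b_j(S_jq)^2\le H_j\cdots H_0(bq^2)$. So $g=\chi_jS_jq$ satisfies $\|g\|_{b_j}\le\|q\|_b$, and \eqref{Eq:ab} gives $\ell_j^{-1}\|g\|_{a_j}\le\sqrt r\|q\|_b$. Insert these bounds in \eqref{Eq:U} and sum over $j$.

\emph{Step 3: the means $S_jp$ approximate $p$.} Extend $p$ to a function in $H^1_{\rm loc}(D)$ with
\begin{equation}\label{Eq:Ext}
\|\nabla p\|_{L^2(D)}\le C_\Omega\|\nabla p\|_{L^2(\Omega)} .
\end{equation}
On the torus $C_\Omega=1$. On a domain, apply a Sobolev extension operator to $p$ minus its mean, use Poincar\'e's inequality, and add the mean back. The best $C_\Omega$ is dilation invariant, and this is the only place where $\Omega$ affects the constants.

For $0<\epsilon\le1$, let $\omega_{j,\epsilon}=\min\{b_j^{1/3},\epsilon\}$. We claim that
\begin{equation}\label{Eq:Jackson}
\|S_jp-p\|_{\omega_{j,\epsilon}}\le C\,\ell_j\,\epsilon^{3/7}\,\|\nabla p\|_{L^2(D)} .
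\end{equation}
Let $Q_z=z+[-3\ell_j,3\ell_j]^2$, and let $\bar p(z)$ be the mean of $p$ on $Q_z$. If $b_j(z)>0$, then $S_jp(z)$ is the integral of $p$ against a probability density that is supported in $Q_z$ and bounded by $\ell_j^{-2}/b_j(z)$. In two dimensions the Sobolev-Poincar\'e inequality holds with every finite exponent. Using Jensen's inequality and the exponent $42$,
\[
|S_jp(z)-\bar p(z)|^2\le\Big(\frac1{\ell_j^2\,b_j(z)}\int_{Q_z}|p-\bar p(z)|^{42}\Big)^{1/21}\le C\,b_j(z)^{-1/21}\int_{Q_z}|\nabla p|^2 .
\]
Moreover $\omega_{j,\epsilon}\,b_j^{-1/21}\le\omega_{j,\epsilon}^{6/7}\le\epsilon^{6/7}$. Multiplying by $\omega_{j,\epsilon}$ and integrating in $z$ gives \eqref{Eq:Jackson} with $S_jp-\bar p$ on the left. Finally, $\|p(\cdot+y)-p\|\le|y|\,\|\nabla p\|$ implies
\begin{equation}\label{Eq:Transl}
\|\bar p-p\|\le3\sqrt2\,\ell_j\|\nabla p\|,\qquad\|H_jp-p\|\le\sqrt2\,\ell_j\|\nabla p\|.
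\end{equation}
Since $\omega_{j,\epsilon}\le\epsilon\le\epsilon^{6/7}$, the claim follows.

\emph{Step 4: proof of (ii).} We prove a slightly more general statement. Suppose that $f$ is bounded on $\Omega$, that $p\in H^1_{\rm loc}(D)$, and that for all $j$ and $\epsilon$,
\begin{equation}\label{Eq:Pair}
\|\nabla p\|_{L^2(D)}\le E,\qquad\|f-p\|_b\le E,\qquad\|S_jf-p\|_{\omega_{j,\epsilon}}\le\ell_j\,\epsilon^{3/7}E .
\end{equation}
We show that $\mE(f)\le CE$. By Step 3, the choice $f=p$ then gives (ii).

The definition of $U_j$ yields the identity
\[
Tf=H_0p+H_0(S_0f-p)+U_0g_0+U_1g_1,\qquad g_j=(1-\chi_j)(H_{j+1}S_{j+1}f-S_jf).
\]
For the first term, $\|\nabla H_0p\|_a\le E$, and $\|f-H_0p\|_b\le(1+\sqrt2)E$ by \eqref{Eq:Transl}. For the second, $a_0$ and $b_0$ are at most $\omega_{0,1}$, so \eqref{Eq:H} gives
\[
\|\nabla H_0(S_0f-p)\|_a+\|H_0(S_0f-p)\|_b\le(\pi+1)E.
\]
Now fix $j\in\{0,1\}$, and take $\epsilon=1/t_j$ and $\omega=\omega_{j,\epsilon}$. Jensen's inequality gives $H_{j+1}\omega\le\omega_{j+1,\epsilon}$. Hence
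\[
\|g_j\|_\omega\le\|S_{j+1}f-p\|_{\omega_{j+1,\epsilon}}+\|H_{j+1}p-p\|_\omega+\|S_jf-p\|_\omega
\le4\,\ell_{j+1}\,t_j^{-3/7}E\le4\,\ell_jE .
\]
The last inequality is the reason for the choice \eqref{Def:Scales}:
\[
\ell_1t_0^{-3/7}=r^{\frac15-\frac3{14}}\le\ell_0,\qquad \ell_2t_1^{-3/7}=r^{\frac12-\frac3{10}}=\ell_1 .
\]
Where $g_j\ne0$ we have $b_j<t_j^{-3}$. There $\omega=b_j^{1/3}\ge a_j$, and $rb_j\le rt_j^{-2}\omega=\ell_j^{-2}\omega$. So \eqref{Eq:U} gives
\[
\|\nabla U_jg_j\|_a+\|U_jg_j\|_b\le(3\pi+1)\,\ell_j^{-1}\|g_j\|_\omega\le CE .
\]
Adding the four contributions proves that $\mE(f)\le CE$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Let $\vu\in\Hd$, $\vw=\mA^{-1}\mG\vu$ and $f=\alpha\nabla\cdot\vw$. Then $\langle\mG\vu,\mP^\star\mG\vu\rangle=N[\vw,\vw]$. By \eqref{Eq:Equiv}, we must show that
\[
B[\vu,\vu]\le N[\vw,\vw]\le C\Lambda\,B[\vu,\vu].
\]

\emph{Step 1: the lower bound.} Since $Tf\in H^1(\Omega)$ and $\vu$ has zero normal trace,
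\[
B[\vu,\vu]=A[\vw,\vu]=\int_\Omega\big[(\sigma\vw-\nabla Tf)\cdot\vu+(f-Tf)\,\nabla\cdot\vu\big]\du\vx .
\]
By Cauchy-Schwarz and \eqref{Eq:W}, the right side is at most $N[\vw,\vw]^{1/2}B[\vu,\vu]^{1/2}$.

\emph{Step 2: the upper bound.} Define $(\vv,q)=\M J\vu$. The Cauchy-Schwarz inequality for the positive matrix $\M$ gives $|\vv|^2\le\eta(1+|\nabla h|^2)W$ and $q^2\le\frac13\eta^3W$. Therefore
\begin{equation}\label{Eq:vq}
\|\vv\|^2\le4\Lambda B[\vu,\vu],\qquad\|q\|_b^2\le\tfrac13B[\vu,\vu],\qquad\|q\|^2\le\alpha B[\vu,\vu].
\end{equation}
The equation for $\vw$ reads
\begin{equation}\label{Eq:w}
\int_\Omega\big[\sigma\vw\cdot\vphi+f\,\nabla\cdot\vphi\big]\du\vx=\int_\Omega\big[\vv\cdot\vphi+q\,\nabla\cdot\vphi\big]\du\vx\qquad\text{for all }\vphi\in\Hd .
\end{equation}
Taking $\vphi=\vw$ and using Cauchy-Schwarz gives $A[\vw,\vw]\le\sigma^{-1}\|\vv\|^2+\alpha^{-1}\|q\|^2$. Since $\sigma=r\le\Lambda$,
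\begin{equation}\label{Eq:sw}
\|\sigma\vw\|^2\le\sigma A[\vw,\vw]\le5\Lambda B[\vu,\vu].
\end{equation}
Equation \eqref{Eq:w} also shows that $p=f-q$ lies in $H^1(\Omega)$, with $\nabla p=\sigma\vw-\vv$. By Lemma~\ref{Lem:T},
\begin{align*}
N[\vw,\vw]^{1/2}&\le\|\sigma\vw\|+\sqrt{12}\,\big(\mE(p)+\mE(q)\big)\\
&\le\|\sigma\vw\|+C\|\sigma\vw-\vv\|+C\sqrt r\,\|q\|_b .
\end{align*}
By \eqref{Eq:vq} and \eqref{Eq:sw}, this is at most $C\Lambda^{1/2}B[\vu,\vu]^{1/2}$.
\end{proof}

\begin{remark}[Unbounded domains]\label{Rmk:Unbounded}
Suppose that $\Omega$ is unbounded and has a bounded extension operator $H^1(\Omega)\to H^1(\mathbb R^2)$. Then \eqref{Eq:Ext} and Lemma~\ref{Lem:T}(ii) hold with $\|\nabla p\|+r^{-1}\|p\|$ on the right. The constant now depends on $\Omega$ and on $\eta_{\max}$ in the original units. In Step 2, \eqref{Eq:vq} and \eqref{Eq:sw} give $r^{-2}(\|f\|^2+\|q\|^2)\le2\Lambda B[\vu,\vu]$. So Theorem~\ref{Thm:Main} still holds, with a constant independent of $\eta_{\min}$ and $h$. \myremarkend
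\end{remark}

\begin{proof}[Proof of Proposition~\ref{Prop:RT}]
Repeat the last proof with $\vu,\vw,\vphi$ in the finite element space. Step 1 and the bounds \eqref{Eq:vq} and \eqref{Eq:sw} are unchanged. Let $\bar q$ be the elementwise mean of $q$. Since $\eta$ is elementwise constant, $\|\bar q\|_b\le\|q\|_b$. It remains to show that the piecewise constant function $g=f-\bar q$ satisfies $\mE(g)\le C\|\sigma\vw-\vv\|$.

The basis field with unit flux through an interior edge $e$ is supported on two elements and has $L^2$ norm at most $C$. Using it in \eqref{Eq:w} bounds the jump $[g]_e$ of $g$ across $e$, and summing gives $\sum_e[g]_e^2\le C\|\sigma\vw-\vv\|^2$. Let $p$ be the continuous piecewise linear function whose value at each vertex is the average of the adjacent values of $g$. By shape regularity,
\[
\|\nabla p\|_{L^2(\Omega)}^2+\Sigma\le C\sum_e[g]_e^2,\qquad\text{where }\ \Sigma=\sum_{K}\|g-p\|_{L^\infty(K)}^2
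\]
and $K$ runs over the elements. These have diameter at most $1$, so $\|g-p\|_b^2\le\Sigma$. Also, $|S_j(g-p)(z)|$ is at most the largest value of $\|g-p\|_{L^\infty(K)}$ over the elements that meet $Q_z$. Hence $\|S_j(g-p)\|^2\le49\,\ell_j^2\,\Sigma$. Extend $p$ as in \eqref{Eq:Ext} and apply \eqref{Eq:Jackson}. The pair $(g,p)$ then satisfies \eqref{Eq:Pair} with $E=C\|\sigma\vw-\vv\|$, and Step 4 of Lemma~\ref{Lem:T} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{Thm:Const}}\label{App:Const}

\begin{proof}
\emph{Step 1: part (a).} The matrix inequalities imply the spectral bounds by integration, as in \cite{FSC}. For the converse, fix $z=(\xi\vn^\perp,d)\in\mathbb R^3$, where $\vn$ is a unit vector and $\perp$ denotes rotation by a right angle. For a smooth $\psi$ supported in a small ball in $\Omega$, let
\[
\vu_k=k^{-1}\big(\xi\,\nabla^\perp+d\,\vn\big)\big(\psi\sin(k\,\vn\cdot\vx)\big).
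\]
Since $\nabla\cdot\nabla^\perp=0$, we have $J\vu_k=z\,\psi\cos(k\,\vn\cdot\vx)+O(1/k)$ uniformly. By the Riemann-Lebesgue lemma, for every $\mu$,
\[
B[\vu_k,\vu_k]-\mu A[\vu_k,\vu_k]\ \longrightarrow\ \frac12\int_\Omega\psi^2\,z\cdot\big(\M-\mu\diag(\sigma,\sigma,\alpha)\big)z\du\vx .
\]
If the form $B-\mu A$ has a sign, then $z\cdot(\M-\mu\diag(\sigma,\sigma,\alpha))z$ has the same sign almost everywhere, because $\psi$ is arbitrary. Letting $z$ run through a countable dense set gives the matrix inequalities. Their last diagonal entries read $\mu_-\alpha\le\eta^3/3\le\mu_+\alpha$, so $\mu_+/\mu_-\ge r^3$.

\emph{Step 2: reduction to $2\times2$ matrices.} Consider the conditions
\begin{equation}\label{Eq:Star}
\M_+\preceq\diag(\sigma,\alpha)\preceq\gamma\M_-(s),\qquad\sigma\le\gamma,
\end{equation}
where
\[
\M_+=\begin{pmatrix}r(1+s^2)&r^2s/2\\ r^2s/2&r^3/3\end{pmatrix},\qquad
\M_-(t)=\begin{pmatrix}1+t^2&-t/2\\-t/2&1/3\end{pmatrix}.
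\]
We show that they place the spectrum in $[1/\gamma,1]$. At a given point, let $y=(|\vu|,|\nabla\cdot\vu|)$ and $\zeta=\eta^{-1}\nabla h\cdot\vu$. Clearly $W\le y\cdot\M_+y$. Write $|\zeta|=t|\vu|$ with $0\le t\le s$. Then
\[
W=\eta|\vu|^2+\eta^3\big(\zeta^2+\zeta\,\nabla\cdot\vu+\tfrac13(\nabla\cdot\vu)^2\big)\ge y\cdot\M_-(t)\,y,
\]
because $\eta\ge1$ and the bracket is nonnegative. The diagonal entries and the determinant of $\gamma\M_-(t)-\diag(\sigma,\alpha)$ are affine in $t^2$. By \eqref{Eq:Star} they are nonnegative at $t=0$ and $t=s$, and hence in between. Thus $W\le\sigma y_1^2+\alpha y_2^2\le\gamma W$.

Conversely, take data as in (c), and let $\gamma=\kappa(\mA_{\sigma,\alpha}^{-1}\mG)$. Rescale $(\sigma,\alpha)$ so that the spectrum lies in $[1/\gamma,1]$. Applying (a) on the two given sets, in the directions parallel and perpendicular to $\nabla h$, gives \eqref{Eq:Star}. So it suffices to show that $(\sigma_*,\alpha_*,\gamma_*)$ minimizes $\gamma$ subject to \eqref{Eq:Star}.

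\emph{Step 3: the minimization.} Put $\gamma_0=r(1+r)(1+s^2)-r^2$. Substitution gives
\[
Q_1(\gamma_0)=s^2(1+s^2)r^2(1+r)^2(1+s^2-4r),\qquad Q_2(\gamma_0)=s^2r^3(1+r)(1+s^2-4r).
\]

\emph{Case 1: $1+s^2\le4r$.} The matrix $\M_-(s)$ is positive definite, and $12\det(\gamma\M_-(s)-\M_+)=Q_1(\gamma)$. So $\M_+\preceq\gamma\M_-(s)$ holds exactly when $\gamma\ge\gamma_*$, and \eqref{Eq:Star} forces $\gamma\ge\gamma_*$. The convex combination
\[
\frac{\gamma_*}{\gamma_*+r^2}\,\M_++\frac{r^2}{\gamma_*+r^2}\,\gamma_*\M_-(s)=\diag(\sigma_*,\alpha_*)
\]
lies between $\M_+$ and $\gamma_*\M_-(s)$. The condition $\sigma_*\le\gamma_*$ is equivalent to $\gamma_0\le\gamma_*$, which holds because $Q_1(\gamma_0)\le0$.

To bound $\gamma_*$, note that $Q_1/(1+s^2)$ decreases with $s$, so $\gamma_*$ increases with $s$. When $1+s^2=4r$, the number $\gamma_0=4r^3+3r^2$ is a root of $Q_1$. It is the largest root, since $Q_1(r^3)<0$. Hence $\gamma_*\le4r^3+3r^2$ throughout Case 1.

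\emph{Case 2: $1+s^2>4r$.} Let $\mathbf D=\diag(1,\frac1{12})$. Then $\mathbf D\preceq\M_-(s)$, and $12\det(\gamma\mathbf D-\M_+)=Q_2(\gamma)$, so $\M_+\preceq\gamma_*\mathbf D$. Thus $(\sigma_*,\alpha_*,\gamma_*)$ satisfies \eqref{Eq:Star}.

We have $Q_2(r(1+s^2))<0<Q_2(\gamma_0)$ and $\gamma_0=r(1+s^2)+r^2s^2$. Hence $0<\gamma_*-r(1+s^2)<r^2s^2$. The matrix $\gamma_*\mathbf D-\M_+$ therefore has a null vector $(1,\nu)$ with
\[
\nu=\frac{2\big(\gamma_*-r(1+s^2)\big)}{r^2s}\in(0,2s).
\]
Let $(\sigma,\alpha,\gamma)$ satisfy \eqref{Eq:Star}. The inequality $\sigma+\alpha t^2\le\gamma(1+t^2/12)$ holds at $t=0$. It also holds at $t=2s$, as one sees by testing $\diag(\sigma,\alpha)\preceq\gamma\M_-(s)$ with $(1,2s)$. Being affine in $t^2$, it holds at $t=\nu$. Testing $\M_+\preceq\diag(\sigma,\alpha)$ with $(1,\nu)$ gives $\gamma_*(1+\nu^2/12)\le\sigma+\alpha\nu^2$. Hence $\gamma\ge\gamma_*$.
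\end{proof}

\section{Proof of Theorem~\ref{Thm:Lower}}\label{App:Lower}

The data in part (a) contain fine laminates of every rational volume fraction $\theta$, accumulating at one point. On a suitable wave packet, $\mG^{-1}$ acts as the number $1/(1+\theta(\Lambda-1))$, whereas a preconditioner of bounded degree produces a polynomial in $\theta$.

\begin{proof}[Proof of part (a)]
We use complex functions, to which \eqref{Eq:Equiv} extends with Hermitian pairings. Unless stated otherwise, $o(1)$ refers to the $L^2$ norm.

\emph{Step 1: the data.} Let $L_1,L_2$ be the periods. Let $(\theta_n)$ be a sequence of rationals in $(0,1)$ in which each such rational occurs infinitely often. Choose disjoint intervals $I_n\subset(0,L_1/2)$ that shrink to $0$, and let $\Omega_n=I_n\times(0,L_2/n)$. Define
\[
\phi_n=|\Omega_n|^{-1/2}\,\mathbf 1_{\Omega_n}\,e^{iK_nx_2},\qquad K_n\in(2\pi/L_2)\mathbb N .
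\]
Take $K_n$ so large that the Fourier modes outside $\{|\vk|\ge n,\ |k_1|\le|\vk|/n\}$ contribute at most $1/n$ to $\|\phi_n\|^2$.

Next, divide $I_n$ into $N_n$ equal parts, and let $E_n$ consist of the left fraction $\theta_n$ of each part. Put $\tilde\phi_n=(\mathbf 1_{E_n}(x_1)-\theta_n)\phi_n$. This is a fixed function of $x_2$ times a bounded function of $x_1$ that tends weakly to zero as $N_n\to\infty$. We can therefore take $N_n$ so large that the modes outside $\{|\vk|\ge n,\ |k_2|\le|\vk|/n\}$ contribute at most $1/n$ to $\|\tilde\phi_n\|^2$.

Let $E=\bigcup_nE_n$. For $|x_1|\le L_1/2$, set
\[
\eta=1+(r-1)\mathbf 1_E(|x_1|),\qquad h=1+s\int_0^{|x_1|}\mathbf 1_E(t)\du t .
\]
These data are periodic and have the required values of $r$, $s$ and $\Lambda$. On $\Omega_n$, the pair $(\eta,\nabla h)$ equals $(r,s\ve_1)$ where $x_1\in E$, and $(1,0)$ elsewhere.

Fix a rational $\theta\in(0,1)$, and let $n\to\infty$ through the indices with $\theta_n=\theta$. We test \eqref{Eq:Equiv} with $\vF_n=\ve_1\phi_n$.

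\emph{Step 2: the action of $\mP$.} For constant vectors $y_0,y_1$, let $\bar y=(1-\theta)y_0+\theta y_1$ and
\[
[y_0,y_1]_n=\big(y_0(1-\mathbf 1_E)+y_1\mathbf 1_E\big)\phi_n=\bar y\,\phi_n+(y_1-y_0)\,\tilde\phi_n .
\]
These functions tend weakly to zero, so a compact operator maps them to $o(1)$. By continuity, a scaling maps $[y_0,y_1]_n$ to
\[
[\Phi(0,1,0)\,y_0,\ \Phi(0,r,s\ve_1)\,y_1]_n+o(1).
\]
By Parseval's identity and Step 1, a solve maps it to $c(\ve_2)\bar y\,\phi_n+c(\ve_1)(y_1-y_0)\tilde\phi_n+o(1)$. This equals
\[
[y_0',y_1']_n+o(1),\qquad y_i'=c(\ve_1)\,y_i+\big(c(\ve_2)-c(\ve_1)\big)\bar y .
\]
So a scaling acts on $(y_0,y_1)$ by a matrix independent of $\theta$, and a solve acts by a matrix that is affine in $\theta$. Finally, $\vF_n=[\ve_1,\ve_1]_n$ and $\langle\vF_n,[y_0,y_1]_n\rangle=\ve_1\cdot\bar y$. Hence there is a polynomial $P$ of degree at most $m+1$, the same for all $\theta$, such that
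\[
\langle\vF_n,\mP\vF_n\rangle\to P(\theta).
\]
Its values at the rationals in $(0,1)$ are real, so its coefficients are real.

\emph{Step 3: the action of $\mG^{-1}$.} Let $\Pi$ be the orthogonal projection onto divergence-free fields, and let $\Delta^{-1}$ annihilate constants. Define
\[
d_n=-\frac{3s}{2r}\,\mathbf 1_E\,\phi_n,\qquad\vu_n=\Pi\vF_n+\nabla\Delta^{-1}d_n\in\Hd .
\]
The operator $\Pi$ is a solve with $c(\ve_2)\ve_1=\ve_1$, and $\nabla\Delta^{-1}$ is compact. So $J\vu_n=(\vF_n,d_n)+o(1)$. Multiplying by $\M$ gives
\[
\M J\vu_n=\big([\ve_1,\Lambda\ve_1]_n,\ 0\big)+o(1).
\]
With $x=1+\theta(\Lambda-1)$, this says that
\[
\mG\vu_n=x\,\vF_n+(\Lambda-1)\,\ve_1\tilde\phi_n+o(1)\quad\text{in }\Hd' .
\]
The squared $\Hd'$ norm of $\ve_1\tilde\phi_n$ is $\langle\ve_1\tilde\phi_n,\mA_{1,1}^{-1}\ve_1\tilde\phi_n\rangle$. It tends to zero, because $\mA_{1,1}^{-1}$ is a solve with $c(\ve_1)\ve_1=0$. Hence $\mG^{-1}\vF_n=x^{-1}\vu_n+o(1)$, and $\langle\vF_n,\mG^{-1}\vF_n\rangle\to1/x$.

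\emph{Step 4: conclusion.} If \eqref{Eq:Equiv} holds, then $\mu_-\le xP(\theta)\le\mu_+$ for all rational $\theta\in(0,1)$. By continuity this holds for all $x\in[1,\Lambda]$. The polynomial
\[
R(x)=1-\frac{2x}{\mu_++\mu_-}\,P\Big(\frac{x-1}{\Lambda-1}\Big)
\]
has degree at most $m+2$ and satisfies $R(0)=1$. On $[1,\Lambda]$ we have $|R|\le(\mu_+-\mu_-)/(\mu_++\mu_-)$. By \eqref{Eq:Cheb},
\[
\frac{\mu_+}{\mu_-}\ge\frac{\cosh(2(m+2)\tau)+1}{\cosh(2(m+2)\tau)-1}=\coth^2\big((m+2)\tau\big).
\]
The remaining inequality follows from $\tanh((m+2)\tau)\le(m+2)\tanh\tau$.
\end{proof}

\begin{proof}[Proof of part (b)]
On the torus, $T$ is $H_0$ composed with a bounded operator on $L^2$, so $T$ and $\nabla T$ are compact. By \eqref{Def:N}, $\mN=J^*(\Phi+\mathcal K)J$ with $\Phi$ a scaling and $\mathcal K$ compact. Also $\mG=J^*\M J$, and $J\mA^{-1}J^*$ is a solve with $c(\vn)=\diag\big(\sigma^{-1}(I-\vn\vn^T),\alpha^{-1}\big)$. Therefore $(\mP^\star\mG)^i\mP^\star$ has degree at most $2i+2$.

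Let $n=\lfloor m/2\rfloor$ and $K=C\Lambda$, with $C>1$ from Theorem~\ref{Thm:Main}. Write the optimal polynomial in \eqref{Eq:Cheb} as $R(x)=1-xP(x)$, and set $\mP=P(\mP^\star\mG)\mP^\star$. Then $\mP$ has degree at most $2n\le m$, and $\mP\mG=I-R(\mP^\star\mG)$. With $\tanh\tau'=K^{-1/2}$,
\[
\kappa(\mP\mG)\le\coth^2(n\tau')\le1+(n\tau')^{-2}\le1+9C\Lambda/m^2 .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{Thm:Lip} and Corollary~\ref{Cor:Local}}\label{App:Lip}

\begin{proof}[Proof of Theorem~\ref{Thm:Lip}]
\emph{Step 1: reduction to two estimates.} Let $A_j$ be the form of $\mA_j$. Multiplication by a function in $W^{1,\infty}$ preserves $\Hd$, and
\[
\langle\vF,\mP^{\rm Lip}\vF\rangle=\sup_{(\vu_j)}\frac{\langle\vF,\sum_j\psi_j\vu_j\rangle^2}{\sum_jA_j[\vu_j,\vu_j]},\qquad
\langle\vF,\mG^{-1}\vF\rangle=\sup_{\vu}\frac{\langle\vF,\vu\rangle^2}{B[\vu,\vu]} .
\]
So \eqref{Eq:Equiv} holds with $\mu_+=C_1$ and $\mu_-=1/C_2$, provided that:
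\begin{enumerate}
\item[(S1)] $B[\vu,\vu]\le C_1\sum_jA_j[\vu_j,\vu_j]$ whenever $\vu=\sum_j\psi_j\vu_j$;
\item[(S2)] every $\vu$ has such a decomposition with $\sum_jA_j[\vu_j,\vu_j]\le C_2B[\vu,\vu]$.
\end{enumerate}
We verify both pointwise. Put $\vartheta=1+\delta^2$, $c=\delta/\sqrt\vartheta$, and
\[
X=\eta^{1/2}\vu,\quad Y=(\eta^3/3)^{1/2}\,\nabla\cdot\vu,\qquad X_j=2^{j/2}\vu_j,\quad Y_j=(8^j/3)^{1/2}\,\nabla\cdot\vu_j .
\]
Let $x=(\sum_j|X_j|^2)^{1/2}$ and $y=(\sum_jY_j^2)^{1/2}$. The integrand of $\sum_jA_j[\vu_j,\vu_j]$ is $\vartheta x^2+y^2$. That of $B[\vu,\vu]$ is
\[
W=|X|^2+(\nabla h\cdot X)^2+\sqrt3\,(\nabla h\cdot X)\,Y+Y^2 .
\]
With $Z=Y+\frac{\sqrt3}2\nabla h\cdot X$, it follows that
\begin{equation}\label{Eq:WXY}
|X|^2+Z^2\le W\le|X|^2+(|Y|+s|X|)^2 .
\end{equation}
From \eqref{Def:rho} we have $\sum_j\rho_j^2=1$, $\sum_j\rho_j\nabla\rho_j=0$ and $\eta^2\sum_j|\nabla\rho_j|^2=\beta^2|\nabla\eta|^2$, where $\beta=\pi/(2\ln2)$. Since $(1+\beta^2)/3<9/4$, the vectors $G_j^\pm=(\eta\nabla\rho_j\pm\rho_j\nabla\eta)/\sqrt3$ satisfy
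\[
\Big(\sum_j|G_j^\pm|^2\Big)^{1/2}\le\tfrac32|\nabla\eta|_{\max}=\delta-s .
\]
Let $\nu_j=(2^j/\eta)^{1/2}$. Where $\rho_j\ne0$ we have $2^{-1/2}\le\nu_j\le2^{1/2}$, and $G_j^\pm=0$ almost everywhere else.

\emph{Step 2: (S1).} If $\vu=\sum_j\psi_j\vu_j$, the product rule gives
\[
X=\sum_j\nu_j\rho_jX_j,\qquad Y=\sum_j\big(\nu_j^{-1}\rho_jY_j+\nu_j\,G_j^-\cdot X_j\big).
\]
Hence $|X|\le\sqrt2\,x$ and $|Y|\le\sqrt2\,(y+(\delta-s)x)$. By \eqref{Eq:WXY},
\[
W\le2\big(x^2+(y+\delta x)^2\big)=2\big(\vartheta x^2+2\delta xy+y^2\big)\le2(1+c)(\vartheta x^2+y^2).
\]
So we may take $C_1=2(1+c)$.

\emph{Step 3: (S2).} Take $\vu_j=2^{-j}\eta\rho_j\vu$, so that $\sum_j\psi_j\vu_j=\vu$. Then
\[
X_j=\nu_j^{-1}\rho_jX,\qquad Y_j=\nu_j\big(\rho_jY+G_j^+\cdot X\big).
\]
Hence $x\le\sqrt2\,|X|$ and $y\le\sqrt2\,(|Y|+(\delta-s)|X|)\le\sqrt2\,(|Z|+\delta|X|)$. It follows that
\[
\vartheta x^2+y^2\le2\big((1+2\delta^2)|X|^2+2\delta|X||Z|+Z^2\big)\le2\vartheta(1+c)\,W,
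\]
because the quadratic form in $(|X|,|Z|)$ inside the bracket has largest eigenvalue $\vartheta(1+c)$. So we may take $C_2=2\vartheta(1+c)$, and
\[
C_1C_2=4\big(\sqrt\vartheta+\delta\big)^2\le4(1+2\delta)^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Local}]
Replacing $\bar\eta$ by $\min\{\bar\eta,r\}$, we may assume that $1\le\bar\eta\le r$. Define $\rho_j$ by \eqref{Def:rho} with $\bar\eta$ in place of $\eta$. Let $\eta_j$ be the truncation of $\eta$ to the interval $[2^{j-1}/\lambda,2^{j+1}]$. Let $\mG_j$ be the operator \eqref{Def:G} with depth $\eta_j$ and a flat bottom.

Where $\rho_j\ne0$ we have $\eta_j=\eta$. Also $\eta^2\sum_j|\nabla\rho_j|^2\le\beta^2|\nabla\bar\eta|^2$. Repeat the last proof with $\mG_j$ in place of $\mA_j$, with $\psi_j=\rho_j$, and with $\vu_j=\rho_j\vu$ in (S2). If $X_j,Y_j$ are defined with $\eta_j$ in place of $2^j$, the identities in Steps 2 and 3 hold with $\nu_j=1$ and $G_j^\pm=\eta\nabla\rho_j/\sqrt3$. So $\sum_j\rho_j\mG_j^{-1}\rho_j$ satisfies \eqref{Eq:Equiv} with constants that depend only on $s$ and $|\nabla\bar\eta|_{\max}$.

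The contrast of $\eta_j$ is at most $4\lambda$. Theorem~\ref{Thm:Main} therefore provides $\mP_j^\star$ with $\mG_j^{-1}\le\mP_j^\star\le4C\lambda\,\mG_j^{-1}$ as quadratic forms. The preconditioner $\sum_j\rho_j\mP_j^\star\rho_j$ has the stated properties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DKOT} {\sc S.~Dolgov, B.~N. Khoromskij, I.~Oseledets, and E.~Tyrtyshnikov}, {\em A reciprocal preconditioner for structured matrices arising from elliptic problems with jumping coefficients}, Linear Algebra Appl., 436 (2012), pp.~2980--3007.

\bibitem{DK} {\sc V.~Duch\^ene and C.~Klein}, {\em Numerical study of the Serre-Green-Naghdi equations and a fully dispersive counterpart}, arXiv:2005.13234.

\bibitem{Elman} {\sc H.~C. Elman}, {\em Preconditioning for the steady-state Navier-Stokes equations with low viscosity}, SIAM J. Sci. Comput., 20 (1999), pp.~1299--1316.

\bibitem{EM} {\sc D.~J. Eyre and G.~W. Milton}, {\em A fast numerical scheme for computing the response of composites using grid refinement}, Eur. Phys. J. Appl. Phys., 6 (1999), pp.~41--47.

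\bibitem{FG} {\sc N.~Favrie and S.~Gavrilyuk}, {\em A rapid numerical method for solving Serre-Green-Naghdi equations describing long free surface gravity waves}, Nonlinearity, 30 (2017), pp.~2718--2736.

\bibitem{FSC} {\sc L.~Feng, D.~Shirokoff, and W.~Choi}, {\em Preconditioning and linearly implicit time integration for the Serre-Green-Naghdi equations}, arXiv:2506.16045, 2025.

\bibitem{GK} {\sc S.~Gavrilyuk and C.~Klein}, {\em Numerical study of the Serre-Green-Naghdi equations in 2D}, arXiv:2306.09731.

\bibitem{GNS} {\sc T.~Gergelits, B.~F. Nielsen, and Z.~Strako\v{s}}, {\em Generalized spectrum of second order differential operators}, SIAM J. Numer. Anal., 58 (2020), pp.~2193--2211.

\bibitem{Lumigraph} {\sc S.~J. Gortler, R.~Grzeszczuk, R.~Szeliski, and M.~F. Cohen}, {\em The Lumigraph}, in Proc. SIGGRAPH, 1996, pp.~43--54.

\bibitem{GN} {\sc A.~E. Green and P.~M. Naghdi}, {\em A derivation of equations for wave propagation in water of variable depth}, J. Fluid Mech., 78 (1976), pp.~237--246.

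\bibitem{Kraus} {\sc J.~Kraus, R.~Lazarov, M.~Lymbery, S.~Margenov, and L.~Zikatanov}, {\em Preconditioning of weighted H(div)-norm and applications to numerical simulation of highly heterogeneous media}, arXiv:1406.4455.

\bibitem{Jacobi} {\sc M.~Ladeck\'y, I.~Pultarov\'a, F.~Bignonnet, I.~J\"odicke, J.~Zeman, and L.~Pastewka}, {\em Jacobi-accelerated FFT-based solver for smooth high-contrast data}, arXiv:2508.02613.

\bibitem{LM} {\sc D.~Lannes and F.~Marche}, {\em A new class of fully nonlinear and weakly dispersive Green-Naghdi models for efficient 2D simulations}, J. Comput. Phys., 282 (2015), pp.~238--268.

\bibitem{Milton} {\sc G.~W. Milton}, {\em The Theory of Composites}, Cambridge University Press, 2002.

\bibitem{MSM} {\sc H.~Moulinec, P.~Suquet, and G.~W. Milton}, {\em Convergence of iterative methods based on Neumann series for composite materials: theory and practice}, arXiv:1711.05880.

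\bibitem{NgPan} {\sc M.~K. Ng and J.~Pan}, {\em Approximate inverse circulant-plus-diagonal preconditioners for Toeplitz-plus-diagonal matrices}, SIAM J. Sci. Comput., 32 (2010), pp.~1442--1464.

\bibitem{NTH} {\sc B.~F. Nielsen, A.~Tveito, and W.~Hackbusch}, {\em Preconditioning by inverting the Laplacian: an analysis of the eigenvalues}, IMA J. Numer. Anal., 29 (2009), pp.~24--42.

\bibitem{Popinet} {\sc S.~Popinet}, {\em A quadtree-adaptive multigrid solver for the Serre-Green-Naghdi equations}, J. Comput. Phys., 302 (2015), pp.~336--358.

\bibitem{Saad} {\sc Y.~Saad}, {\em Iterative Methods for Sparse Linear Systems}, SIAM, second~ed., 2003.

\bibitem{Serre} {\sc F.~Serre}, {\em Contribution \`a l'\'etude des \'ecoulements permanents et variables dans les canaux}, La Houille Blanche, 39 (1953), pp.~830--872.

\bibitem{Shvartsman} {\sc P.~Shvartsman}, {\em On the sum of a Sobolev space and a weighted $L_p$-space}, arXiv:1210.0592.

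\bibitem{TW} {\sc A.~Toselli and O.~Widlund}, {\em Domain Decomposition Methods: Algorithms and Theory}, Springer, 2005.

\end{thebibliography}

\end{document}
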